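\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rev}{\mathrm{r}}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title{Counting the Causal States of\\ a Hidden Markov Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The causal states of a stochastic process are the classes of pasts that
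no observation of the future can tell apart. A finite hidden Markov
model may have finitely many, countably many or uncountably many of
them. Examples of each kind have been known for decades, but a general
way of telling which kind a given model belongs to has been missing.

We settle this classification problem for irreducible models with
rational probabilities. First we prove a dichotomy: the distribution of
the causal state either is discrete with finite entropy, or has positive
dimension. The first case holds exactly when a certain finite invariant
exists, and it is preserved by time reversal. We then show that
finiteness of the set of causal states is decidable, whereas
countability is $\Sigma^0_1$-complete. Countability is decidable for two
hidden states and undecidable for three. Finally, the statistical
complexity is computable as an element of $[0,\infty]$, while no
algorithm approximates the statistical complexity dimension.
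\end{abstract}

\section{Introduction}

\subsection{Causal States and Their Number}\label{sec:introEx}

Two pasts of a stationary process are indistinguishable if they assign
the same probability to every future word. The resulting classes are the
\emph{causal states}~\cite{CY89}. They form the smallest optimal
predictor of the process, its \emph{$\epsilon$-machine}. Their entropy,
the \emph{statistical complexity}, is the memory that this predictor
needs. For hidden Markov models (HMMs), the study of the distribution of
such predictions goes back to Blackwell~\cite{Bla57}.

An HMM is given by one matrix $T_a$ for each output letter $a$. Two
hidden states already produce three kinds of behavior;
see~\cite{Bla57,Cru94,Upp97}.

\subsubsection{Finitely Many States}
Let $T_0=\smat{1/2}{0}{0}{0}$ and $T_1=\smat{0}{1/2}{1}{0}$. The
prediction depends only on the parity of the number of $1$'s since the
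last $0$. There are two causal states.

\subsubsection{Countably Many States}
Let $T_0=\smat{1/2}{1/2}{0}{1/2}$ and $T_1=\smat{0}{0}{1/2}{0}$. After
the word $10^j$, the next letter is $1$ with probability $j/(2j+2)$.
There is one causal state for each $j\ge0$.

\subsubsection{Uncountably Many States}
Let $T_0=\frac1{12}\smat{6}{2}{1}{3}$ and
$T_1=\frac1{12}\smat{3}{1}{2}{6}$. This is a Markov chain seen through a
noisy channel. Every single causal state has probability zero.

\subsubsection{The Classification Problem}
Given an HMM, can we tell which of the three cases occurs? The answer
determines how the memory of the process should be measured: by an
entropy in the first two cases, and by a dimension~\cite{MC17,JC21} in
the third. It is then natural to ask whether these quantities can be
computed, and whether a process can escape both, with infinite entropy
but dimension zero. To our knowledge, these questions have not been
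answered for general HMMs.

\subsection{An Approach Based on Frames}

Let $Q$ be the distribution of the causal state. We look at $Q$ just
after a word $u$ whose action on predictions has the least nonzero rank.
From that moment on, further letters cannot merge two distinct
predictions. This has two consequences.

If $Q$ has atoms, the state after $u$ can be recovered from the
\emph{future}. The possible states after $u$ are therefore separated by
almost perfect tests, so they are linearly independent and finite in
number. They form a finite invariant that we call a \emph{frame}. If $Q$
has no atoms, the impossibility of merging can be made quantitative, and
it bounds the mass of small balls.

Checking for a frame at a given word is decidable. The undecidable part
of the problem is to find a word of least rank.

\subsection{Contributions}

Throughout, HMMs are irreducible and have rational probabilities. We
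assume no positivity, aperiodicity or invertibility.
\begin{itemize}
\item We prove a dichotomy (Thm.~\ref{thm:dichotomy}). Either a frame
  exists and the statistical complexity is finite, or every ball of
  radius $\delta$ has mass $O(\delta^\alpha)$ for some $\alpha>0$. A
  process and its time reversal always fall on the same side.
\item We determine which parts of the classification problem are
  algorithmically solvable. The results are in Table~\ref{tab:summary}.
\end{itemize}

\begin{table}[htbp]
\caption{Algorithmic Questions about Causal States}\label{tab:summary}
\centering\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
question & answer & where\\\hline\hline
finitely many states? & decidable & Thm.~\ref{thm:finite}\\\hline
countably many states? & $\Sigma^0_1$-complete & Thm.~\ref{thm:undec}\\
\quad with two hidden states & decidable & Thm.~\ref{thm:re}\\
\quad with three hidden states & undecidable & Thm.~\ref{thm:undec}\\\hline
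statistical complexity & computable in $[0,\infty]$ & Thm.~\ref{thm:entropy}\\\hline
dimension & not approximable & Thm.~\ref{thm:undec}
\end{tabular}
\end{table}

The three-state entry uses the recent preprint~\cite{QSDL26}. For four
states we need only the Post correspondence problem. We obtain no
complexity bound for the finiteness question; in particular we do not
show that it is solvable in polynomial time.

\subsection{Related Work}

Uniqueness of the stationary distribution of the filter is characterized
by rank-one limits of matrix products~\cite{KR06,CvH10}. Such limits
also occur in our Lem.~\ref{lem:rankone}, whose proof is the merging
argument of Blackwell and Dubins~\cite{BD62}. They exist in all three
cases above, so they do not separate the cases.

The dimension of Blackwell's measure has been studied for parametrized
families~\cite{BPS12}, and estimated numerically~\cite{MC17,JC21}. Our
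bound on small balls is an analogue of Guivarc'h's regularity theorem
for products of independent invertible matrices~\cite{Gui90}. Here the
matrices may be singular, and their probabilities depend on the state.

Travers and Crutchfield~\cite{TC11} study finite $\epsilon$-machines to
which an observer synchronizes only asymptotically. These are the reason
that a frame may need more than one line. Time reversal can turn
finitely many causal states into infinitely many~\cite{EMJCR11}; by our
dichotomy it cannot make them uncountable. L\"ohr~\cite{Loh09} proved
that statistical complexity is lower semicontinuous, and one half of
Thm.~\ref{thm:entropy} is an effective form of this.

Determinizability of weighted automata is decidable~\cite{BS23}. For an
HMM this concerns the predictions after \emph{finite} words, which may
be infinitely many even if there are two causal states
(Example~\ref{ex:nonexact}). Our finiteness test uses the algorithm
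of~\cite{HOPW18}. Our lower bounds start from matrix
mortality~\cite{Pat70}, which Tsitsiklis and Blondel~\cite{TB97} used to
show that Lyapunov exponents cannot be approximated. An extra difficulty
here is that predictions admit no invariant subspace
(Lem.~\ref{lem:irred}), so the given matrices cannot simply be inserted
as a block.

\subsection{Organization}

We fix definitions in \S\ref{sec:prelim}. Frames are introduced in
\S\ref{sec:frames}, and the dichotomy is proved in
\S\ref{sec:dichotomy}. The algorithms are in \S\ref{sec:alg} and the
lower bounds in \S\ref{sec:undec}. We return to the examples in
\S\ref{sec:examples}. One proof is given in the appendix.

\section{Preliminaries}\label{sec:prelim}

Logarithms are in base $2$, and ``countable'' includes ``finite.''

\subsection{Hidden Markov Models}

\begin{definition}[HMM]
An \emph{HMM} with $n$ states over a finite alphabet $\Sigma$ is a
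family $(T_a)_{a\in\Sigma}$ of nonnegative rational $n\times n$ matrices
whose sum $T$ is stochastic and irreducible. It is \emph{positive} if
all entries of all $T_a$ are positive.
\end{definition}

Let $\pi$ be the stationary distribution of $T$; its entries are
positive. Let $(S_t,X_t)_{t\in\mathbb{Z}}$ be the stationary process in
which state $s$ emits $a$ and moves to $s'$ with probability
$T_a(s,s')$. This process is ergodic. The \emph{past} is
$\cdots X_{-2}X_{-1}$, and we write $W_m=X_{-m}\cdots X_{-1}$. The law
of the \emph{future} $X_0X_1\cdots$ is denoted by $\mu$, and its law
given $S_0=s$ by $\mu_s$. Thus $\mu=\sum_s\pi_s\mu_s$.

\begin{notation}[action of words]
Let $z$ be a finite signed measure on $\Sigma^\NN$, with total variation
norm $\|z\|$. For a word $w$ we put
\[
 (z\cdot w)(B)=z(wB),\quad z[w]=z(w\Sigma^\NN),\quad
 z|w=\frac{z\cdot w}{z[w]},
\]
the last when $z[w]\ne0$. A word $u$ is \emph{possible} if $\mu[u]>0$.
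\end{notation}

We have $(z\cdot w)\cdot w'=z\cdot ww'$, $\|z\cdot w\|\le\|z\|$, and
$\mu_s\cdot a=\sum_{s'}T_a(s,s')\mu_{s'}$. Hence words act linearly on
the \emph{prediction space}
\[
 V=\operatorname{span}\{\mu\cdot w\mid w\in\Sigma^*\}
 \subseteq\operatorname{span}\{\mu_s\mid 1\le s\le n\}.
\]
Put $d=\dim V$. A basis of $V$ of the form $\mu\cdot w_1,\dots,\mu\cdot
w_d$, and the rational matrices of the letters in this basis, are
computed by minimization of weighted automata~\cite{BR11}. Since
$\pi>0$, a word $u$ is possible if and only if $V\cdot u\neq0$.

\begin{lemma}[waiting time]\label{lem:wait}
For a possible word $u$ one can compute $C\ge1$ and $0<\vartheta<1$ such
that, for each $j$, a window of $j$ consecutive letters fails to contain
$u$ with probability at most $C\vartheta^j$.
\end{lemma}
\begin{proof}
From every state, $u$ occurs within the next $n+|u|$ letters with
positive probability. The minimum over the states is computable. Apply
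the Markov property.
\end{proof}

\begin{lemma}[irreducibility]\label{lem:irred}
The only nonzero subspace of $V$ that is closed under all letters is
$V$.
\end{lemma}
\begin{proof}
Let $z\neq0$ belong to such a subspace. Choose $w$ with $z[w]\ne0$ and
write $z\cdot w=\sum_sc_s\mu_s$, so that $\sum_sc_s=z[w]$. For each $j$
the subspace contains
$\sum_{|x|=j}z\cdot wx=\sum_s(cT^j)_s\,\mu_s$. The Ces\`aro means of
these vectors converge to $z[w]\,\mu$. So the subspace contains $\mu$,
and hence $V$.
\end{proof}

\subsection{Causal States}

\begin{definition}[causal state]
The \emph{causal state} $Z_t$ is the conditional law of
$X_tX_{t+1}\cdots$ given $\cdots X_{t-2}X_{t-1}$. The law of $Z_0$ is
denoted by $Q$. The HMM has \emph{finitely (countably) many causal
states} if $Q$ is concentrated on a finite (countable) set.
\end{definition}

The set $\Delta$ of probability measures in $V$ is compact. By
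martingale convergence, $\mu|W_m$ tends to $Z_0$ on every cylinder,
almost surely. Hence $Z_0\in\Delta$ and the convergence holds in norm.
Moreover $Z_{t+1}=Z_t|X_t$ almost surely.

For a possible word $u$, let $Q_u$ be the law of $Z_0$ given that the
past ends with $u$. It is concentrated on $\Delta\cap V\cdot u$, its
mean is $\mu|u$, and $Q_u\le Q/\mu[u]$. By Bayes' rule, given that the
past ends with $uw$, we have $Z_0=Z_{-|w|}|w$, where $Z_{-|w|}$ has the
law
\begin{equation}\label{eq:bayes}
 \ell_w(z)\,Q_u(dz),\qquad \ell_w(z)=\frac{z[w]}{(\mu|u)[w]}.
\end{equation}

\begin{definition}[statistical complexity, dimension]
The \emph{statistical complexity} is
\[
 C_\mu=-\int\log Q(\{z\})\,Q(dz)\ \in[0,\infty].
\]
Identifying $V$ with $\RR^d$, the \emph{statistical complexity
dimension} is the lower information dimension
\[
 \dim Q=\liminf_{\delta\to0}
 \frac{H(\lfloor Z_0/\delta\rfloor)}{\log(1/\delta)},
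\]
where $H$ is Shannon entropy and the floor is taken coordinatewise.
\end{definition}

Thus $C_\mu=H(Z_0)$ if there are countably many causal states, and
$C_\mu=\infty$ otherwise. Information dimension does not increase under
affine maps; in particular it does not depend on the coordinates.

\begin{lemma}[rank-one limits]\label{lem:rankone}
For each $z\in\operatorname{span}\{\mu_s\}_s$,
\begin{equation}\label{eq:merge}
 \sum_{|w|=m}\bigl\|z\cdot w-z[w]\,(\mu|w)\bigr\|\longrightarrow0
 \qquad(m\to\infty),
\end{equation}
where the sum is over possible words. Almost surely, there is a linear
functional $\ell\ne0$ on $V$ such that a subsequence of the operators
$z\mapsto z\cdot W_m/\mu[W_m]$ converges to $z\mapsto\ell(z)Z_0$.
\end{lemma}
\begin{proof}
Since $\pi>0$, the measure $z$ has a bounded density $\varphi$ with
respect to $\mu$. The sum in~\eqref{eq:merge} is the
$L^1(\mu)$-distance between $\varphi$ and its conditional expectation
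given the first $m$ letters. It therefore tends to $0$.

Put $\ell_m(z)=z[W_m]/\mu[W_m]$. The same sum equals
\[
 \EE\,\bigl\|z\cdot W_m/\mu[W_m]-\ell_m(z)\,(\mu|W_m)\bigr\|.
\]
Along a subsequence, the norm tends to $0$ almost surely for all $z$ in
a basis of $V$. The functionals $\ell_m$ are uniformly bounded and
$\ell_m(\mu)=1$. So a further subsequence converges to some $\ell$ with
$\ell(\mu)=1$. Finally, $\mu|W_m\to Z_0$.
\end{proof}

\section{Frames}\label{sec:frames}

\subsection{Definition and Soundness}

\begin{definition}[frame]
A \emph{frame} at a possible word $u$ is a finite nonempty set $\LL$ of
lines through the origin of $V$ such that
\[
 L\cdot wu\in\LL\cup\{0\}\qquad\text{for all }L\in\LL,\ w\in\Sigma^*.
\]
It is \emph{basic} if its lines are spanned by the members of a basis of
$V\cdot u$.
\end{definition}

The lines are not required to contain probability measures. This will
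make frames easy to check.

\begin{proposition}[soundness]\label{prop:sound}
Let $\LL$ be a frame at $u$, and let $Y$ be the shortest word such that
the past ends with $uY$. Almost surely, $Z_0\in L\cdot Y$ for some
$L\in\LL$. Consequently $C_\mu<\infty$.
\end{proposition}
\begin{proof}
The word $Y$ exists almost surely, by Lem.~\ref{lem:wait}. Take $\ell$
as in Lem.~\ref{lem:rankone}. By Lem.~\ref{lem:irred}, the sets
$L\cdot x$ with $L\in\LL$ and $x\in\Sigma^*$ span $V$. So one of them
contains a vector $z$ with $\ell(z)\neq0$. For large $m$ the word $W_m$
ends with $uY$, and therefore
\[
 z\cdot W_m\in\bigcup_{L\in\LL}L\cdot Y.
\]
This union is closed under scalars and limits. Hence it contains
$\ell(z)Z_0$, and so $Z_0$.

A line contains at most one probability measure. Therefore $Z_0$ takes
countably many values and $H(Z_0)\le H(Y)+\log|\LL|$. Writing $Y$
followed by an end marker gives
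$H(Y)\le(\EE|Y|+1)\log(|\Sigma|+1)$, which is finite by
Lem.~\ref{lem:wait}.
\end{proof}

\subsection{Words of Least Rank}

\begin{definition}[minimal word]
The \emph{rank} of a word $u$ is $\dim(V\cdot u)$. A word is
\emph{minimal} if it has the least rank among possible words.
\end{definition}

\begin{lemma}[no merging]\label{lem:nomerge}
Let $u$ be minimal and put $U=V\cdot u$.
\begin{enumerate}
\item Every word acts on $U$ either as zero or injectively.
\item There is $\Lambda\ge2$ such that
  \[
   2\,\|z-z'\|\le\Lambda^{|w|}\,\bigl\|(z|w)-(z'|w)\bigr\|
  \]
  for all nonempty $w$ and all $z,z'\in\Delta\cap U$ with
  $z[w],z'[w]>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=\dim U$. The space $U\cdot w=V\cdot uw$ has dimension $0$ or at
least $r$, which proves~1).

For~2), fix rational bases of $U$ and $V$. The matrix of
$w\colon U\to V$ has entries bounded independently of $w$, since words
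do not increase the norm. Its entries have a common denominator
$q^{|w|+1}$, where $q$ is independent of $w$. By~1) it has a nonzero
$r\times r$ minor, whose absolute value is at least $q^{-r(|w|+1)}$.
Cramer's rule gives a constant $\Lambda_0\geq1$ with
$\|y\|\le\Lambda_0^{|w|}\|y\cdot w\|$ for all $y\in U$.

Take $y=z/z[w]-z'/z'[w]$, so that $y\cdot w=(z|w)-(z'|w)$. The total
mass of $y$ is $\kappa=1/z[w]-1/z'[w]$, and $|\kappa|\le\|y\|$. Since
$z-z'=z[w]\,(y-\kappa z')$, we get $\|z-z'\|\le2\|y\|$. Put
$\Lambda=4\Lambda_0$.
\end{proof}

\subsection{Completeness}

\begin{theorem}[completeness]\label{thm:complete}
Suppose that $Q$ has an atom, and let $u$ be a minimal word, of rank
$r$. Then $Q_u$ is concentrated on exactly $r$ points. These are
mutually singular measures, and they span the lines of a basic frame at
$u$.
\end{theorem}
\begin{proof}
If $z$ is an atom of $Q$ and $z[a]>0$, then $z|a$ is an atom too. So the
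event that $Z_0$ is an atom is contained in its shift, up to a null set.
By stationarity and ergodicity it has probability $1$. Thus $Q$ and
$Q_u$ are purely atomic. Let $A\subseteq U=V\cdot u$ be the set of atoms
of $Q_u$.

Fix $\varepsilon>0$. As $Z_0$ is a function of the past with countably
many values, there are $m$ and a function $g$ on $\Sigma^m$ with
$\PP(Z_0\neq g(W_m))<\varepsilon$. By stationarity,
\[
 \PP\bigl(Z_m\ne g(X_0\cdots X_{m-1})\bigr)<\varepsilon.
\]
For $z\in A$ consider the test
\[
 B_z=\bigcup\bigl\{w\Sigma^\NN\bigm| |w|=m,\ z[w]>0,\ z|w=g(w)\bigr\}.
\]
These tests are pairwise disjoint. Indeed, distinct probability measures
$z,z'\in U$ are linearly independent, so by Lem.~\ref{lem:nomerge} no
word gives $z|w=z'|w$.

Consider the event that the past ends with $u$ and $Z_0=z$. It has
probability $\mu[u]\,Q_u(\{z\})$. Given this event, the future has law
$z$ and $Z_m=z|X_0\cdots X_{m-1}$. Therefore
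\[
 z(B_z)\ge1-\frac{\varepsilon}{\mu[u]\,Q_u(\{z\})}.
\]
For any finite subset of $A$, the matrix $\bigl(z(B_{z'})\bigr)_{z,z'}$
thus tends to the identity as $\varepsilon\to0$. So the members of $A$
are mutually singular and linearly independent, and $|A|\le r$.

Let $z\in A$ and let $w$ be a word. Either $z[wu]=0$, and then
$z\cdot wu=0$; or $z|wu$ is an atom of $Q_u$. So the lines through $A$
form a frame. By Lem.~\ref{lem:irred} the vectors $z\cdot w$ span $V$.
Hence the vectors $z\cdot wu$ span $U$, and so does $A$.
\end{proof}

\section{The Dichotomy}\label{sec:dichotomy}

\subsection{Regularity in the Absence of Atoms}

We write $B(x,\delta)$ for the closed ball in $V$.

\begin{theorem}[small balls]\label{thm:holder}
If $Q$ has no atom, there are $\alpha>0$ and $C'$ such that
$Q(B(x,\delta))\le C'\delta^\alpha$ for all $x\in V$ and $\delta>0$.
\end{theorem}
\begin{proof}
Fix a minimal word $u$, and put $\nu=Q_u$ and
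$\omega(\delta)=\sup_x\nu(B(x,\delta))$. The measure $\nu$ has compact
support and no atom, so $\omega(\delta)\to0$ as $\delta\to0$.

\emph{Step 1: two uniform bounds.}
There is a constant $K$ such that
\begin{equation}\label{eq:K}
 \sup_{z\in\operatorname{supp}\nu}\|F(z)\|\le K\int\|F(z)\|\,\nu(dz)
\end{equation}
for every linear map $F$ from the span of $\operatorname{supp}\nu$ to
$V$. This holds because both sides are norms on a finite-dimensional
space. The density $\ell_w$ in~\eqref{eq:bayes} is linear and
nonnegative, with integral $1$. Hence $\ell_w\le K$ on
$\operatorname{supp}\nu$. Next, Lem.~\ref{lem:nomerge} gives
\begin{equation}\label{eq:pre}
 \nu\{z\mid z[w]>0,\ z|w\in B(x,\delta)\}\le\omega(\Lambda^{|w|}\delta).
\end{equation}
This also holds, trivially, for the empty word.

\emph{Step 2: going back to an earlier occurrence of $u$.}
Let $m\ge\max(1,|u|)$. For a past that ends with $u$, let $w$ be the
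shortest word of length at least $m$ such that the past ends with $uw$.
All sums in Steps 2--4 range over the values of $w$ that have positive
probability. The value is $w$ exactly when the past ends with $uw$, so
its conditional probability is $P_w=\mu[uw]/\mu[u]$. By
Lem.~\ref{lem:wait}, the length $|w|$ has an exponential tail.

Let $e_w$ be the expectation of $\|Z_0-(\mu|uw)\|$ given that the past
ends with $uw$. On this event $\mu|uw$ is the conditional mean of $Z_0$,
and $\mu|W_m$ is constant. Therefore
\[
 e:=\sum_wP_we_w\le\frac{2}{\mu[u]}\,\EE\,\|Z_0-(\mu|W_m)\|,
\]
which tends to $0$ as $m\to\infty$. Choose $\beta>0$ with
$K\omega(3\beta)\le1/8$. Then choose $m$ with $2Ke/\beta\le1/8$.

\emph{Step 3: a recursion.}
Apply~\eqref{eq:K} to the linear map
$F(z)=z\cdot w/(\mu|u)[w]-\ell_w(z)\,(\mu|uw)$. By~\eqref{eq:bayes} the
integral of its norm is $e_w$. So
\begin{equation}\label{eq:far}
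 \ell_w(z)\,\bigl\|(z|w)-(\mu|uw)\bigr\|\le Ke_w
\end{equation}
for $z\in\operatorname{supp}\nu$ with $z[w]>0$.

Fix $x$ and $\delta\le\beta$. Call $w$ \emph{near} if
$\|(\mu|uw)-x\|\le2\beta$. Put $\theta_w=K$ if $w$ is near, and
$\theta_w=\min(K,Ke_w/\beta)$ otherwise. By~\eqref{eq:far}, we have
$\ell_w(z)\le\theta_w$ whenever $z|w\in B(x,\delta)$. Now
\eqref{eq:bayes} and~\eqref{eq:pre} give
\begin{equation}\label{eq:rec}
 \nu(B(x,\delta))\le\sum_wP_w\,\theta_w\,\omega(\Lambda^{|w|}\delta).
\end{equation}
If $w$ is near, then $Z_0\in B(x,3\beta)$ or $\|Z_0-(\mu|uw)\|>\beta$.
So the near words have total probability at most
$\omega(3\beta)+e/\beta$, and
\[
 \sum_wP_w\theta_w\le K\omega(3\beta)+2Ke/\beta\le1/4.
\]

\emph{Step 4: solving the recursion.}
Since $|w|$ has an exponential tail, every sufficiently small $\alpha>0$
satisfies $K\sum_wP_w(\Lambda^{\alpha|w|}-1)\le1/2$. Then
$\sum_wP_w\theta_w\Lambda^{\alpha|w|}\le3/4$ for every $x$. We claim
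that $\omega(\delta)\le(\delta/\beta)^\alpha$ for all $\delta>0$. This
is trivial for $\delta\ge\beta$. Since $\Lambda^{|w|}\ge2$,
inequality~\eqref{eq:rec} extends it from $\delta\ge2^{-j}\beta$ to
$\delta\ge2^{-j-1}\beta$. The claim follows by induction on $j$.

\emph{Step 5: from $\nu$ to $Q$.}
Let $Y$ be the shortest word such that the past ends with $uY$.
Conditioning on $Y$ and using~\eqref{eq:bayes} and~\eqref{eq:pre},
\[
 Q(B(x,\delta))\le K\,\EE\,\omega(\Lambda^{|Y|}\delta)
 \le K(\delta/\beta)^\alpha\,\EE\,\Lambda^{\alpha|Y|}.
\]
The last expectation is finite for small $\alpha$, by
Lem.~\ref{lem:wait}.
\end{proof}

\subsection{The Main Theorem}

The time reversal of the process is generated by the HMM with entries
$\pi_{s'}T_a(s',s)/\pi_s$. We mark its data, and the reversal of words,
by the superscript $\rev$.

\begin{theorem}[dichotomy]\label{thm:dichotomy}
For every HMM, the following are equivalent.
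\begin{enumerate}
\item There are countably many causal states.
\item $Q$ has an atom.
\item There is a basic frame at every minimal word.
\item There is a frame at some word.
\item $C_\mu<\infty$.
\item $\dim Q=0$.
\item The time reversal has countably many causal states.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications 1)$\Rightarrow$2), 3)$\Rightarrow$4) and
5)$\Rightarrow$1) are immediate. Thm.~\ref{thm:complete} gives
2)$\Rightarrow$3), and Prop.~\ref{prop:sound} gives 4)$\Rightarrow$5).
We have 5)$\Rightarrow$6) because
$H(\lfloor Z_0/\delta\rfloor)\le C_\mu$. If 2) fails, then by
Thm.~\ref{thm:holder} each value of $\lfloor Z_0/\delta\rfloor$ has
probability $O(\delta^\alpha)$, so $\dim Q\ge\alpha$. Thus 1)--6) are
equivalent.

By symmetry, it remains to prove 3)$\Rightarrow$7). For all words $x,y$,
\[
 (\mu^\rev\cdot y^\rev)[x^\rev]=\mu[xy]=(\mu\cdot x)[y].
\]
So sending $\mu^\rev\cdot y^\rev$ to the functional $z\mapsto z[y]$
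identifies $V^\rev$ with the dual of $V$. Under this identification, the
word $x^\rev$ sends a functional $c$ to $z\mapsto c(z\cdot x)$.

Let $z_1,\dots,z_r$ give a basic frame at a minimal word $u$, and write
$z\cdot u=\sum_ic_i(z)z_i$. By Lem.~\ref{lem:nomerge}, the matrix $M$ of
a word $wu$ in this basis is zero or invertible. Each of its rows has at
most one nonzero entry, and hence so does each column. Therefore the
functional $z\mapsto c_i(z\cdot uw)=\sum_jc_j(z)M_{ji}$ is a multiple of
some $c_j$. The lines through $c_1,\dots,c_r$ thus form a frame at
$u^\rev$, and Prop.~\ref{prop:sound} applies.
\end{proof}

\section{Algorithms}\label{sec:alg}

We use Tarski's decision procedure for the first-order theory of the
reals. It also yields algebraic witnesses for true existential
sentences.

\subsection{Countably Many States}

\begin{lemma}[checking for a frame]\label{lem:check}
Given an HMM and a possible word $u$, it is decidable whether there is a
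basic frame at $u$. If so, one can be computed.
\end{lemma}
\begin{proof}
Let $z_1,\dots,z_r$ be a basis of $V\cdot u$, and write
$z\cdot u=\sum_jc_j(z)z_j$. The basis gives a frame if and only if
\[
 c_j(z_i\cdot w)\,c_{j'}(z_i\cdot w)=0
 \qquad\text{for all }i,\ j\neq j',\ w.
\]
This condition is linear in $(z_i\cdot w)\otimes(z_i\cdot w)$. The spans
of these tensors over $|w|\le k$ increase with $k$, and they are
constant once two consecutive ones agree. As $\dim(V\otimes V)=d^2$, it
suffices to consider $|w|<d^2$. The existence of a suitable basis is
then a first-order sentence over the reals.
\end{proof}

\begin{theorem}\label{thm:re}
The set of HMMs with countably many causal states is recursively
enumerable. Membership is decidable for HMMs with at most two states.
\end{theorem}
\begin{proof}
Apply Lem.~\ref{lem:check} to all possible words in turn, and use
Thm.~\ref{thm:dichotomy}. If $d\le2$, a minimal word is known. Either
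some letter has rank $1$, and it is minimal; or all letters have rank
$0$ or $d$, and the empty word is minimal. By
Thm.~\ref{thm:dichotomy} it is enough to test this one word.
\end{proof}

\subsection{Finitely Many States}

We use the following theorem of Hrushovski, Ouaknine, Pouly and
Worrell~\cite{HOPW18}: given finitely many rational square matrices, one
can compute polynomial equations for the real Zariski closure of the
semigroup that they generate.

\begin{theorem}\label{thm:finite}
It is decidable whether an HMM has finitely many causal states.
\end{theorem}
\begin{proof}
Let $\mathcal{S}$ be the real Zariski closure of the semigroup generated
by the actions of the letters on $V$ and by $2\cdot\mathrm{id}$. It
contains all real multiples of all word actions, and their limits. Let
$\mathcal{R}$ be the set of those $z\in V$ of total mass $1$ that span
the image of some rank-one operator in $\mathcal{S}$. We show that there
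are finitely many causal states if and only if $\mathcal{R}$ is finite.

By Lem.~\ref{lem:rankone}, $Z_0\in\mathcal{R}$ almost surely. This gives
one direction. Conversely, let $Q$ have finite support, and let $D$ be
the union of the lines through its atoms. Every letter maps $D$ into
$D$. Since $D$ is Zariski closed, so does every member of $\mathcal{S}$.
By Lem.~\ref{lem:irred}, $D$ spans $V$. Hence the image of a rank-one
member of $\mathcal{S}$ is one of the lines of $D$, and $\mathcal{R}$ is
finite.

The set $\mathcal{R}$ is semialgebraic, with a computable definition.
Such a set is finite if and only if all its points are isolated, which
is a first-order condition.
\end{proof}

\subsection{Statistical Complexity}

\begin{theorem}\label{thm:entropy}
Given an HMM and a rational $\varepsilon>0$, one can compute
$2^{-C_\mu}$ to within $\varepsilon$, where $2^{-\infty}=0$.
\end{theorem}

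The algorithm computes lower bounds that converge to $C_\mu$, and in
parallel searches for a frame. A frame supplies the tail estimate that
is needed for an upper bound. The proof is in the appendix.

\section{Undecidability}\label{sec:undec}

A finite set of square matrices is \emph{mortal} if some product of its
members is zero.

\subsection{The Construction}

Let $\mathcal{A}=\{R,A_1,\dots,A_m\}$ be a set of integer $k\times k$
matrices, where $k\ge2$, $m\ge1$, and $R$ has rank one. Write $R=c\rho$
for an integer column $c$ and an integer row $\rho$. If $\rho c=0$ then
$R^2=0$, so we assume $\rho c\ne0$. For a row vector $x\in\RR^k$ put
$\sigma(x)=xc/\rho c$. Note that $\sigma(\rho)=1$.

Choose affinely independent rational points $y_1,\dots,y_k$ in
$\ker\sigma$ with sum $0$. Let $\Gamma$ be the simplex with vertices
$v_0=\rho$ and $v_i=y_i-\rho$. Then $|\sigma|\le1$ on $\Gamma$, and
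$t\rho$ is an interior point of $\Gamma$ whenever $|t|<1$. Choose a
rational $\kappa>0$ so small that, for all $x\in\Gamma$ and all $i$, the
point $\kappa xA_i$ is interior and satisfies
$|\sigma(\kappa xA_i)|\le1/2$. Put
\[
 \gamma=\min\Bigl(\frac1{24},\frac{\kappa}{|\rho c|}\Bigr),\qquad
 \eta=\frac1{100\lceil\log(1/\gamma)\rceil}.
\]
Table~\ref{tab:letters} assigns to each letter $a$ a probability
$p_a(x)$ and an update $f_a(x)$, for $x\in\Gamma$.

\begin{table}[htbp]
\caption{The Letters of the HMM Built from $\mathcal{A}$}
\label{tab:letters}
\centering\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l}
letter $a$ & probability $p_a(x)$ & update $f_a(x)$\\\hline\hline
$h_\pm$ & $(1-\eta)/2$ & $\frac13(\sigma(x)\pm1)\,\rho$\\\hline
$o_\pm$ & $\eta\,(3\pm\sigma(x))/12$ & $\frac34(3\pm\sigma(x))^{-1}\rho$\\\hline
$a_i$ \ $(1\le i\le m)$ & $\eta/(2m)$ & $\kappa\,xA_i$
\end{tabular}
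\end{table}

The probabilities are positive and sum to $1$. Each $f_a$ maps $\Gamma$
into its interior. Let $b_0,\dots,b_k$ be the barycentric coordinates of
$\Gamma$, and define
\[
 T_a(i,j)=p_a(v_i)\;b_j\bigl(f_a(v_i)\bigr).
\]
This is a positive HMM with $k+1$ states.

Let $\xi_t\in\Gamma$ be the conditional expectation of $v_{S_t}$ given
the letters before time $t$. The maps $x\mapsto p_a(x)$ and
$x\mapsto p_a(x)f_a(x)$ are affine. Hence
\begin{equation}\label{eq:filter}
 Z_t[a]=p_a(\xi_t),\qquad \xi_{t+1}=f_{X_t}(\xi_t).
\end{equation}

\subsection{Correctness}

\begin{lemma}\label{lem:mortal}
If $\mathcal{A}$ is mortal, the HMM has countably many causal states.
\end{lemma}
\begin{proof}
Turn a zero product into a word $u$, replacing $R$ by $h_+$ and $A_i$ by
$a_i$. These letters have affine updates whose linear parts are
multiples of $R$ and $A_i$. So the update along $u$ is constant. Thus
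all $\mu_s\cdot u$ are proportional, and the single line $V\cdot u$ is a
frame.
\end{proof}

\begin{lemma}\label{lem:immortal}
If $\mathcal{A}$ is not mortal, then $\dim Q>3/5$.
\end{lemma}
\begin{proof}
Call the letters $o_\pm$ and $a_i$ \emph{rare}. Each letter is rare with
probability $\eta$, independently of the earlier letters. A rare letter
leads to a point with $|\sigma|\le1/2$, and $h_\pm$ preserve this
inequality. So almost surely $|\sigma(\xi_t)|\le1/2$ for all $t$.

Fix $t\geq 1$. We condition on the letters before time $-t$ and on the
\emph{pattern} of $W_t$, that is, $W_t$ with the signs of the letters
$h_\pm$ erased. Let $J$ be the number of rare letters in the pattern.
There are $2^{t-J}$ ways to restore the signs.

\emph{The signs have high entropy.}
By~\eqref{eq:filter}, the probability of a word is a product of factors
$p_a(\xi)$. Only the factors of the letters $o_\pm$ depend on the erased
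signs, each by a ratio of at most $2$. So every choice of signs has
conditional probability at most $2^J\cdot2^{J-t}$.

\emph{Different signs give separated predictions.}
Take two choices of signs. Just after the last position where they
differ, the two points lie on the line $\RR\rho$. One has
$\sigma\ge1/6$ and the other has $\sigma\le-1/6$. From then on the same
letters are applied to both. We follow the absolute difference of the
two values of $\sigma$.
\begin{itemize}
\item A letter $h_\pm$ multiplies it by $1/3$, and a letter $o_\pm$ by
  at least $3/64\ge\gamma$. After either letter, both points are on
  $\RR\rho$.
\item A maximal block $a_{i_1}\cdots a_{i_j}$ therefore starts on
  $\RR\rho$. It multiplies the difference by
  $\kappa^j|\rho A_{i_1}\cdots A_{i_j}c|/|\rho c|$. The integer
  $\rho A_{i_1}\cdots A_{i_j}c$ is nonzero, since
  $RA_{i_1}\cdots A_{i_j}R\neq0$. So the factor is at least $\gamma^j$.
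\end{itemize}
The two final values of $\sigma(\xi_0)$ thus differ by at least
$3^{-t}\gamma^J$.

Put $\delta_t=3^{-t}\gamma^{2\eta t}$. If $J\le2\eta t$, different
choices of signs give different values of
$\lfloor\sigma(\xi_0)/\delta_t\rfloor$. Each value then has conditional
probability at most $2^{(4\eta-1)t}$. Since conditioning does not
increase entropy,
\[
 H\bigl(\lfloor\sigma(\xi_0)/\delta_t\rfloor\bigr)
 \ge\PP(J\le2\eta t)\,(1-4\eta)\,t.
\]
Here $\PP(J\le2\eta t)\to1$. The sequence $\delta_t$ is geometric, and
changing the scale by a bounded factor changes the entropy by a bounded
amount. So $\sigma(\xi_0)$ has lower information dimension at least
\[
 \frac{1-4\eta}{\log3+2\eta\log(1/\gamma)}\ge\frac{0.99}{1.61}>\frac35.
\]
Finally, $\sigma(\xi_0)$ is an affine function of $Z_0$, because
$Z_0[o_+]=\eta(3+\sigma(\xi_0))/12$.
\end{proof}

\begin{theorem}\label{thm:undec}
\begin{enumerate}
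\item Having countably many causal states is $\Sigma^0_1$-complete, even
  for positive HMMs with four states. The same holds for each condition
  in Thm.~\ref{thm:dichotomy}.
\item No algorithm computes $\dim Q$ to within $1/4$, even for these
  HMMs.
\item Undecidability and inapproximability already hold for positive
  HMMs with three states.
\end{enumerate}
\end{theorem}
\begin{proof}
Membership in $\Sigma^0_1$ is Thm.~\ref{thm:re}. For hardness we use
Paterson's encoding~\cite{Pat70} of the modified Post correspondence
problem. An instance of this $\Sigma^0_1$-complete problem consists of
pairs $(x_i,x'_i)$, $1\le i\le m$, of words over $\{1,2\}$. It asks
whether $x_1x_{i_1}\cdots x_{i_j}=x'_1x'_{i_1}\cdots x'_{i_j}$ for some
$j\ge0$ and some indices. Let $\bar x$ be the value of a word $x$ in
base $3$; it determines $x$. Put $\rho=(\bar x_1,\bar x'_1,1)$,
\[
 c=\begin{pmatrix}1\\-1\\0\end{pmatrix},\qquad
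 A_i=\begin{pmatrix}3^{|x_i|}&0&0\\0&3^{|x'_i|}&0\\
 \bar x_i&\bar x'_i&1\end{pmatrix},
\]
and $R=c\rho$. The $A_i$ are invertible. So $\mathcal{A}$ is mortal if
and only if $\rho A_{i_1}\cdots A_{i_j}c=0$ for some indices, that is,
if and only if the instance has a solution. If $\rho c=0$ we output any
fixed positive four-state HMM with one causal state. Otherwise we output
the HMM constructed above. Claims 1) and 2) now follow from
Lemmas~\ref{lem:mortal} and~\ref{lem:immortal} and
Thm.~\ref{thm:dichotomy}.

For 3) we use the theorem of~\cite{QSDL26} that mortality of finite sets
of $2\times2$ integer matrices is undecidable. An instance is trivial if
it contains the zero matrix, has only invertible matrices, or has only
one matrix. Any other instance contains a matrix $R$ of rank one. Either
$R^2=0$, or the construction applies with $k=2$.
\end{proof}

\section{Examples}\label{sec:examples}

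In the first example of \S\ref{sec:introEx} the letter $0$ has rank one,
and in the second the letter $1$ does. Both therefore have a frame with
a single line. For positive models this is the only possibility.

\begin{corollary}\label{cor:positive}
A positive HMM has countably many causal states if and only if some word
has rank one.
\end{corollary}
\begin{proof}
A word $u$ of rank one gives the frame $\{V\cdot u\}$. Conversely,
positivity gives a constant $\lambda>0$ with $\mu_s\ge\lambda\mu_{s'}$
for all $s,s'$. Causal states are mixtures of the $\mu_s$, so no two of
them are mutually singular. Hence $r=1$ in Thm.~\ref{thm:complete}.
\end{proof}

\begin{example}[noisy channel]
The third example of \S\ref{sec:introEx} is positive. It has $d=2$, and
both letters are invertible. By Cor.~\ref{cor:positive} and
Thm.~\ref{thm:dichotomy}, $Q$ has no atom and has positive dimension.
\end{example}

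\begin{example}[a frame with two lines]\label{ex:nonexact}
Let $T_0=\smat{1/3}{0}{0}{2/3}$ and $T_1=\smat{0}{2/3}{1/3}{0}$. Every
word has rank two, and the predictions $\mu|0^j$ are pairwise distinct.
The lines through $\mu_1$ and $\mu_2$ nevertheless form a frame at the
empty word. So there are just two causal states, although no finite word
reveals which one the process is in.
\end{example}

\section{Conclusions and Future Work}

For a rational HMM,countability of the causal states, finite statistical complexity and
dimension zero are the same property. It always has a finite
certificate, but the length of the word carrying the certificate has no
computable bound. In contrast, finiteness of the set of causal states is
decidable.

The complexity of that last problem remains open. It would also be
interesting to determine how many hidden states are needed for
undecidability over a binary alphabet, since our construction uses a
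larger one. Finally, the structural results use rationality only in
Lem.~\ref{lem:nomerge}(2). We do not know the exact condition on real
probabilities under which Thm.~\ref{thm:holder} holds.

\appendix

\subsection{Proof of Theorem~\ref{thm:entropy}}

We use the norm $\|z\|_*=\sum_{|y|<n}|z[y]|$ on the span of the $\mu_s$.
It is a norm because a weighted automaton with $n$ states that vanishes
on all words of length below $n$ vanishes on all words~\cite{BR11}.

\subsubsection{Effective Approximation of $Q$}
Consider the computable rational numbers
\[
 E_m=\sum_s\pi_s\sum_{|w|=m}
 \bigl\|\mu_s\cdot w-\mu_s[w]\,(\mu|w)\bigr\|_*,
\]
with $w$ ranging over possible words. They tend to $0$
by~\eqref{eq:merge}. Given the past and $S_{-m}$, the future has law
$\mu_{S_{-m}}|W_m$. So $Z_0$ is the conditional expectation of this
measure given the past, and Jensen's inequality yields
\begin{equation}\label{eq:approx}
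 \EE\,\bigl\|Z_0-(\mu|W_m)\bigr\|_*\le E_m.
\end{equation}

\subsubsection{Lower Bounds}
For rational $\delta\in(0,1)$, put
$k_\delta(z,z')=\max(\delta,\,1-\|z-z'\|_*/\delta)$ and
\[
 G_\delta=-\int\log\Bigl(\int k_\delta(z,z')\,Q(dz')\Bigr)Q(dz).
\]
As $\delta\downarrow0$, the function $k_\delta$ decreases to the
indicator of the diagonal. So $G_\delta$ increases to $C_\mu$, by
monotone convergence. The function $k_\delta$ is $(1/\delta)$-Lipschitz
in each argument, and $\log$ is $(2/\delta)$-Lipschitz on $[\delta,1]$.
By~\eqref{eq:approx}, replacing $Q$ with the finitely supported law of
$\mu|W_m$ changes $G_\delta$ by at most $4E_m/\delta^2$. Hence
$G_\delta$ is computable, uniformly in $\delta$.

\subsubsection{Computing $C_\mu$ from a Frame}
Let $\LL$ be a frame at $u$ with algebraic coordinates. Take $Y$ as in
Prop.~\ref{prop:sound}, and $C,\vartheta$ as in Lem.~\ref{lem:wait}.

Give each pair $(L,y)\in\LL\times\Sigma^*$ the length
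$\log|\LL|+(|y|+1)\log(|\Sigma|+1)$. These lengths satisfy Kraft's
inequality. For an atom $z$ of $Q$, let $\mathrm{len}(z)$ be the least
length of a pair with $z\in L\cdot y$. Then $\mathrm{len}$ satisfies
Kraft's inequality too. Prop.~\ref{prop:sound} and Lem.~\ref{lem:wait}
give a computable bound $N\ge\EE\,\mathrm{len}(Z_0)^2$.

Let $F_j$ be the finite set of vectors of total mass $1$ on the lines
$L\cdot y$ with $L\in\LL$ and $|y|\le j$. We have $\log|F_j|=O(j)$ and
$\PP(Z_0\notin F_j)\le C\vartheta^j$. Compute a positive lower bound
$\tau_j$ on the distances between distinct points of $F_j$, and then an
$m$ with $2E_m/\tau_j\le C\vartheta^j$. Let $\hat Z$ be a point of $F_j$
nearest to $\mu|W_m$, with ties broken by a fixed rule. Its law is
computable. By~\eqref{eq:approx} and Markov's inequality, the event
$D=\{\hat Z\neq Z_0\}$ has probability at most $p=2C\vartheta^j$.

Let $h$ be the binary entropy function, and assume $p\le1/2$.
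Conditioning on whether $D$ occurs, we obtain
\begin{align*}
 H(\hat Z\mid Z_0)&\le h(p)+p\log|F_j|,\\
 H(Z_0\mid\hat Z)&\le h(p)+\EE\bigl[\mathbf{1}_D\,\mathrm{len}(Z_0)\bigr]
 \le h(p)+\sqrt{pN}.
\end{align*}
The second line uses Kraft's inequality and the Cauchy--Schwarz
inequality. Both bounds are computable and tend to $0$ as $j\to\infty$.
The larger of them bounds $|H(\hat Z)-C_\mu|$.

\subsubsection{The Algorithm}
Search for a basic frame using Lem.~\ref{lem:check}, and in parallel
approximate $G_{1/2},G_{1/3},\dots$ with increasing precision. If a
frame is found, compute $C_\mu$ as above and output the corresponding
approximation of $2^{-C_\mu}$. If some $G_\delta$ is found to exceed
$\log(1/\varepsilon)$, output $0$. By Thm.~\ref{thm:dichotomy}, either a
basic frame exists or $C_\mu=\infty$, so the algorithm terminates.
\hfill$\square$

\end{document}
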